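# Exactly which operads deloop the functor calculus tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducoulombier and Turchin proved that, for a coherent operad $O$, the derived space of infinitesimal bimodule maps $O\to M$ is the space of based maps from $\Sigma O(2)$ to the derived space of bimodule maps. We replace coherence by a strictly weaker homological condition, and prove that this condition is necessary as well as sufficient at every stage of the tower. A simply connected operad satisfies it exactly when it has, over each prime field, the homology of a little discs operad. We also construct uncountably many new coherent operads and lift the delooping to a fully faithful functor of ∞-categories.

## 1. Introduction

Let $O$ be a $\Sigma$-cofibrant, well-pointed topological operad with $O(0)=*$ and $O(1)\simeq *$. By [DT, Theorem 2.1 and §7.2] we lose nothing by assuming $O(1)=*$, and we do so. Put $S=O(2)$, and let $\Sigma S$ be its unreduced suspension, based at a cone point. The little discs operads are denoted by $E_m$, $0\le m\le\infty$.

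For $0\le k\le\infty$, write $\mathrm{Bimod}_k(-,-)$ and $\mathrm{Ibimod}_k(-,-)$ for the derived mapping spaces of $k$-truncated $O$-bimodules and infinitesimal $O$-bimodules. We omit truncation functors from the notation.

### Previous results

Ducoulombier and Turchin [DT, Main Theorem 2] prove that if $O$ is *$k$-coherent* and $\eta\colon O\to M$ is a bimodule map with $M(0)=*$, then

$$\mathrm{Ibimod}_k(O,M)\simeq \mathrm{Map}_*\big(\Sigma S,\mathrm{Bimod}_k(O,M)\big).\tag{1}$$

Coherence is a condition on homotopy colimits over posets of trees. They verify it for $E_m$, which gives their $m$-fold delooping of the manifold calculus tower [DT, Main Theorem 1]. They ask whether other coherent operads exist.

The case $O=E_1$ is due to Dwyer–Hess [DH] and Turchin [Tu]. Boavida de Brito and Weiss [BW] delooped spaces of disc embeddings by a different method. Later work treats string links, still assuming coherence [Du], and refines the further delooping by operad maps [DTW]. De Leger [DL] recently gave a second approach to (1) for $E_m$. A linear analogue for $E_m$, relating Hochschild cohomology to the cotangent complex, is due to Francis [Fr], Lurie [HA, §7.3.5] and Hoang [Ho].

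To my knowledge, coherence is the weakest hypothesis under which (1) has been proved, and no converse was known.

### New results

Let $d\colon O(n+1)\to O(n)$ forget the last input, and let $D_x$ be its homotopy fibre over $x$. For $1\le i\le n$ define
$$\iota_i\colon O(n)\times S\to O(n+1),\qquad (x,s)\mapsto x\circ_i s,$$
where the inputs of $s$ are labelled $i$ and $n+1$. Since $d\iota_i(x,s)=x$, we obtain $n$ maps $S\to D_x$. Consider the following condition.

> $(H_n)$ For every $x\in O(n)$, the map $\bigoplus_{i=1}^n\widetilde H_*(S;\mathbb Z)\to\widetilde H_*(D_x;\mathbb Z)$ is an isomorphism.

We say that $O$ satisfies $(H)$ if it satisfies $(H_n)$ for all $n\ge2$.

**Theorem A.** *For each $0\le k\le\infty$ the following are equivalent.*

*(a) $(H_n)$ holds for all integers $n$ with $2\le n\le k$.*

*(b) For every bimodule map $\eta\colon O\to M$, with $M(0)$ arbitrary, there is a natural fibre sequence*
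$$\mathrm{Map}_*\big(\Sigma S,\mathrm{Bimod}_k(O,M)\big)\to\mathrm{Ibimod}_k(O,M)\to M(0),$$
*where the fibre is taken over $\eta(*)$.*

*(c) For every $\eta$ with $M(0)=*$, the two sides of (1) are weakly equivalent, not necessarily naturally.*

*The sequences in (b) are compatible with the maps of the tower. If (a) fails, there is an $\eta$ with $M(0)=*$ for which $\mathrm{Bimod}_k(O,M)$ is contractible and $\mathrm{Ibimod}_k(O,M)$ is disconnected.*

In particular, coherent operads satisfy $(H)$. The next theorem describes the operads that satisfy $(H)$, answers the question of [DT], and shows that $(H)$ is strictly weaker than coherence.

**Theorem B.**

*(i) If $O$ satisfies $(H)$, then for every field $\mathbb F$ there is $m(\mathbb F)\in\{0,1,\dots,\infty\}$ and an isomorphism of operads $H_*(O;\mathbb F)\cong H_*(E_{m(\mathbb F)};\mathbb F)$. If each $H_j(S;\mathbb Z)$ is finitely generated, then $m$ is independent of $\mathbb F$ and $\Sigma S$ is a homotopy $m$-sphere (contractible if $m=\infty$).*

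*(ii) Conversely, if such isomorphisms exist for all prime fields, and all path components of all $O(n)$ are simply connected, then $O$ satisfies $(H)$.*

*(iii) Every function $m$ from the prime fields to $\{4,5,\dots,\infty\}$ is realized by an operad that is strongly coherent, hence coherent, in the sense of [DT].*

*(iv) For every $3\le m<\infty$ there is an operad with $O(2)=S^{m-1}$ that satisfies $(H)$ but is not even $2$-coherent.*

The delooping also holds for algebras in general categories, with twisted boundary conditions, and at the level of categories rather than mapping spaces.

**Theorem C.** *Let $O$ satisfy $(H)$, and let $\mathcal C$ be a presentably symmetric monoidal ∞-category with unit $\mathbf 1$.*

*(i) For $O$-algebras $A,B$ in $\mathcal C$, a map $\beta\colon S\to\mathrm{Map}_{\mathrm{Alg}}(A,B)$ makes $B$ an operadic $A$-module $B_\beta$. The fibre of $\mathrm{Map}_A(A,B_\beta)\to\mathrm{Map}_{\mathcal C}(\mathbf 1,B)$ over the unit is the space of extensions of $\beta$ over the cone on $S$.*

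*(ii) There is a fully faithful functor from $\mathrm{Fun}(\Sigma S,\mathrm{Alg}_O(\mathcal C))$ to the ∞-category of triples $(A,N,e)$, where $A$ is an algebra, $N$ is an $A$-module and $e\colon\mathbf 1\to N$ is a map. For $O=E_m$, its essential image consists of the triples for which $s(-,e)\colon A\to N$ is an equivalence for every $s\in S$.*

Finally, Theorem D in §5 gives a necessary and sufficient condition for the version with a general source, considered in [DT, Main Theorem 3].

**Sources of ideas.** Reduction to free algebras is Francis's strategy in the linear case. The fibres $D_x$ also occur in Lurie's notion of coherence [HA, §3.3.1] and in [Ho]. Our map of coloured operads in §3 is similar in spirit to De Leger's. For acyclic maps as epimorphisms, see [Ra].

## 2. Preliminaries

Limits, colimits and mapping spaces are homotopical unless called strict.

### 2.1. The condition $(H_n)$

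For $x\in O(n)$ and distinct inputs $i,j$, let $x_{ij}\in S$ be obtained by forgetting all other inputs, with $i$ taken as the first input. Since $O(1)=*$, a composite $z=x\circ_l y$ satisfies

$$z_{ij}=\begin{cases}y_{ij}&\text{if $i,j$ are both inputs of $y$,}\\ x_{\bar\imath\bar\jmath}&\text{otherwise.}\end{cases}\tag{2}$$

Here $\bar\imath=l$ if $i$ is an input of $y$, and $\bar\imath=i$ if not.

Let $K(n)$ be the double mapping cylinder of
$$O(n+1)\xleftarrow{\ (\iota_i)\ }\coprod_{i=1}^nO(n)\times S\xrightarrow{\ \mathrm{pr}\ }\coprod_{i=1}^nO(n).$$
The map $d$ and the identity maps of $O(n)$ define $\kappa_n\colon K(n)\to O(n)$. The maps $\kappa_0$ and $\kappa_1$ are always equivalences.

A map $X\to Y$ in a cocomplete ∞-category is an *epimorphism* if the fold map $Y\sqcup_XY\to Y$ is an equivalence. Equivalently, every map $\mathrm{Map}(Y,Z)\to\mathrm{Map}(X,Z)$ is an inclusion of path components. Epimorphisms are closed under composition and colimits, and are preserved by colimit-preserving functors.

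**Lemma 1.** *For $n\ge2$, the following are equivalent: $(H_n)$ holds; $\kappa_n$ has acyclic homotopy fibres; $\kappa_n$ is an epimorphism of spaces. For $O\simeq E_m$, all $\kappa_n$ are equivalences.*

*Proof.* The homotopy fibre $K_x$ of $\kappa_n$ is obtained from $D_x$ by attaching cones along the $n$ maps $S\to D_x$. So $(H_n)$ says that every $K_x$ is acyclic. The fibres of the fold map are the suspensions $\Sigma K_x$, and a space is acyclic exactly when its suspension is contractible.

For $0<m<\infty$, use the Fulton–MacPherson operad $\mathcal F_m\simeq E_m$. Then $d$ is a fibre bundle whose fibre is an $m$-disc with $n$ holes, and the $\iota_i$ parametrize the boundaries of the holes [LV, §5]. So $K_x$ is contractible. The cases $m=0,\infty$ are immediate. ∎

### 2.2. Algebras

We regard coloured topological operads as ∞-operads. Let $\mathcal C$ be presentably symmetric monoidal. We use three standard facts.

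**(F1)** [HA, §§3.1.3, 3.2.2, 3.2.3] Let $P$ be a coloured operad, and let $\mathcal J$ be its category of unary operations or just its set of colours. The forgetful functor $\mathrm{Alg}_P(\mathcal C)\to\mathrm{Fun}(\mathcal J,\mathcal C)$ is conservative and preserves limits and geometric realizations. Its left adjoint is

$$F_PV(c)=\coprod_{n\ge0}\Big(\operatorname*{colim}_{\mathrm{el}_n(P,c)}V(c_1)\otimes\dots\otimes V(c_n)\Big)_{h\Sigma_n},\tag{3}$$

where $\mathrm{el}_n(P,c)$ is the category of elements of the presheaf $(c_1,\dots,c_n)\mapsto P(c_1,\dots,c_n;c)$ on $\mathcal J^n$. Every algebra is the realization of its bar resolution by free algebras.

**(F2)** [HA, 4.7.3.16] Suppose two ∞-categories have forgetful functors to a third that are conservative, preserve geometric realizations and have left adjoints. A functor between them that commutes with the forgetful functors is an equivalence if it takes each free object to the free object on the same generators.

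**(F3)** [HA, §7.3.2] A symmetric monoidal left adjoint and its right adjoint induce an adjunction on $P$-algebras. It is compatible with restriction along maps of operads.

### 2.3. Modules

From now on $P$ denotes the following operad with colours $\mathsf a,\mathsf b$.

- An operation with output $\mathsf a$ is an operation of $O$ with all inputs coloured $\mathsf a$.
- An operation with output $\mathsf b$ is an operation of $O$ with one distinguished input $*$. This is either an input of colour $\mathsf b$ or a dummy, not counted as an input. All other inputs have colour $\mathsf a$.

Composition is that of $O$. Thus $P(\mathsf a^n,\mathsf b;\mathsf b)=P(\mathsf a^n;\mathsf b)=O(n+1)$.

Let $P^\circ\subset P$ consist of the operations without a dummy. By definition, a $P^\circ$-algebra is a pair $(A,N)$ of an $O$-algebra and an operadic $A$-module. Let $\mathrm{Mod}_A(\mathcal C)$ be the fibre of $\mathrm{Alg}_{P^\circ}(\mathcal C)\to\mathrm{Alg}_O(\mathcal C)$ over $A$, with mapping spaces $\mathrm{Map}_A$.

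**Lemma 2.** *(a) $\mathrm{Alg}_P(\mathcal C)$ is the ∞-category of triples $(A,N,e\colon\mathbf 1\to N)$.*

*(b) Let $(f,h)\colon(A,N')\to(B,N'')$ be a map of pairs with $h$ an equivalence in $\mathcal C$. Then $\mathrm{Map}_A(N,N')$ is the fibre of $\mathrm{Map}((A,N),(B,N''))\to\mathrm{Map}(A,B)$ over $f$.*

*Proof.* (a) Restrict to $P^\circ$, and let $e$ be the nullary operation of colour $\mathsf b$. By (3), the free $P$-algebra on $(V,W)\in\mathcal C^2$ restricts to the free pair on $(V,W\sqcup\mathbf 1)$. This is the free triple on $(V,W)$, so (F2) applies.

(b) It suffices to show that, for every pair $Z$,
$$\mathrm{Map}(Z,(A,N'))\simeq\mathrm{Map}(Z,(B,N''))\times_{\mathrm{Map}(Z_{\mathsf a},B)}\mathrm{Map}(Z_{\mathsf a},A).$$
If $Z$ is free on $(V,W)$, both sides are $\mathrm{Map}(V,A)\times\mathrm{Map}(W,N')$. The general case follows from the bar resolution. ∎

### 2.4. Bimodules

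Let $\mathrm{Seq}_k$ and $\mathrm{RMod}_k$ be the ∞-categories of $k$-truncated symmetric sequences and right $O$-modules. Both are presheaf categories. Both are presentably symmetric monoidal under
$$(X\otimes Y)(T)=\coprod_{T=T'\sqcup T''}X(T')\times Y(T''),$$
and in both $\mathrm{Map}(\mathbf 1,X)=X(0)$.

The forgetful functor $u\colon\mathrm{RMod}_k\to\mathrm{Seq}_k$ is conservative and symmetric monoidal, and preserves limits and colimits. Its right adjoint is $(rB)(i)=\mathrm{Map}_{\mathrm{Seq}_k}(O^{\otimes i},B)$. This gives the following resolution.

**(R)** Every algebra $Y$ in $\mathrm{RMod}_k$, over any coloured operad, is the limit of the cosimplicial algebra $(ru)^{\bullet+1}Y$.

Indeed, the coaugmented diagram splits after applying $u$, which preserves limits and is conservative.

Let $I$ be the sequence with a single point, in arity one, truncated at $k$. Strictly, bimodules are $O$-algebras in right modules, and left modules are $O$-algebras in symmetric sequences. The left module $uO$ is free on $I$. Hence a strict module over the algebra $uO$ is an infinitesimal left module, and a strict module over the algebra $O$ is an infinitesimal bimodule. In both cases the free module on $W$ is $U\otimes W$, where $U(n)=O(n+1)$.

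**Lemma 3.** *The homotopy theories of $k$-truncated bimodules and infinitesimal bimodules are $\mathrm{Alg}_O(\mathrm{RMod}_k)$ and $\mathrm{Mod}_O(\mathrm{RMod}_k)$. The same holds for left modules and infinitesimal left modules, with $\mathrm{Seq}_k$ in place of $\mathrm{RMod}_k$.*

*Proof.* Apply (F2) over $\mathrm{Seq}_k$. On the strict side, the projective model structures are transferred from symmetric sequences [DT, §2], and realizations are computed aritywise. It remains to compare free objects.

Let $W$ be the free right module on a $\Sigma$-cofibrant sequence. The strict free algebra $\coprod_nO(n)\times_{\Sigma_n}W^{\otimes n}$ agrees with (3), because $O$ is $\Sigma$-cofibrant. For modules, we claim that
$$\mathrm{Map}\big((O,U\otimes W),(A,N)\big)\to\mathrm{Map}(O,A)\times\mathrm{Map}(W,N)$$
is an equivalence for every pair $(A,N)$. By (R), we may assume that $(A,N)$ is in the image of $r$. The claim then says that $u(O,U\otimes W)$ is the free pair on $(I,uW)$, which follows from (3). Taking $A=O$ and the fibre over the identity shows that $U\otimes W$ is free on $W$.

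The argument in $\mathrm{Seq}_k$ is the same, without the use of (R). ∎

Let $B$ be a left module under $O$, and let $k\ge1$. Then $rB$ is a bimodule under $O$, and (F3) and Lemma 2(b) give

$$\mathrm{Bimod}_k(O,rB)\simeq B(1),\qquad\mathrm{Ibimod}_k(N,rB)\simeq\mathrm{Map}_{uO}(uN,B).\tag{4}$$

## 3. Sufficiency

Let $\mathcal J$ be the category of unary operations of $P$. It has $\mathcal J(\mathsf a,\mathsf b)=S$ and no other non-identity morphisms, so its classifying space is $\Sigma S$. A functor on $\mathcal J$ is *locally constant* if it inverts all morphisms. Such functors are the same as functors on $\Sigma S$.

Define an operad $Q$ with the same colours by
$$Q(c_1,\dots,c_n;c)=O(n)\times\prod_i\mathcal J(c_i,c).$$
This is the product of $O$ with the cocartesian operad of $\mathcal J$. By [HA, 2.4.3.18],
$$\mathrm{Alg}_Q(\mathcal C)\simeq\mathrm{Fun}(\mathcal J,\mathrm{Alg}_O(\mathcal C)).$$
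So a $Q$-algebra is a triple $(A,B,\beta\colon S\to\mathrm{Map}(A,B))$. On $\mathrm{Fun}(\mathcal J,\mathcal C)$, the functor $F_Q$ is the objectwise free $O$-algebra functor.

Define $\phi\colon P\to Q$ to be the identity on operations with output $\mathsf a$. For an operation $x$ with output $\mathsf b$, label each $\mathsf a$-input $i$ by $x_{i*}\in S$, and then forget the dummy input if there is one.

By (2), substituting into an $\mathsf a$-input $l$ gives every new input the label $x_{l*}$. Substituting into the $\mathsf b$-input leaves the labels of both operations unchanged. These are the composition rules of $Q$, so $\phi$ is a map of operads. It is the identity on unary operations.

Write $\phi^*(A,B,\beta)=(A,B_\beta,1)$. In strict terms, the action on $B_\beta$ is
$$(x;a_1,\dots,a_n,b)\mapsto x\big(\beta(x_{1*})(a_1),\dots,\beta(x_{n*})(a_n),b\big).$$
For constant $\beta$ this is the usual module structure.

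For $V\colon\mathcal J\to\mathcal C$, let $\theta_V\colon F_PV\to\phi^*F_QV$ be the canonical map.

**Lemma 4.** *Let $V$ be locally constant. Then $\theta_V$ is an equivalence at $\mathsf a$. At $\mathsf b$ it is the coproduct, over $n$, of the homotopy $\Sigma_n$-orbits of the maps*
$$\kappa_n\otimes\mathrm{id}\colon K(n)\otimes V(\mathsf b)^{\otimes n}\to O(n)\otimes V(\mathsf b)^{\otimes n}.$$

*Proof.* Use (3). At $\mathsf a$ the two operads have the same operations. At $\mathsf b$ we have $\mathrm{el}_n(Q,\mathsf b)=O(n)\times(\mathcal J_{/\mathsf b})^n$, whose classifying space is $O(n)$. Since $V$ is locally constant, the diagram on this category is constant with value $V(\mathsf b)^{\otimes n}$. So is its restriction to $\mathrm{el}_n(P,\mathsf b)$.

It remains to identify the classifying space of $\mathrm{el}_n(P,\mathsf b)$, which is the homotopy colimit of the presheaf $P(-;\mathsf b)$ on $\mathcal J^n$. This presheaf has value $O(n+1)$ at $(\mathsf a,\dots,\mathsf a)$ and value $O(n)$ at each of the $n$ objects containing one $\mathsf b$. It is empty elsewhere, and its structure maps are the $\iota_i$. Its bar construction is therefore $K(n)$, and the map to $O(n)$ induced by $\phi$ is $\kappa_n$. ∎

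Call a $Q$-algebra $X$ *good* if $\mathrm{Map}(X,Y)\to\mathrm{Map}(\phi^*X,\phi^*Y)$ is an equivalence for every $Q$-algebra $Y$.

**Proposition 5.** *Let $V$ be locally constant. Suppose that $\kappa_n$ is an epimorphism for every $n$ such that $V(\mathsf b)^{\otimes n}$ is not initial. Then $F_QV$ is good.*

*Proof.* By Lemma 4, $\theta_V$ is an epimorphism at both colours. The free $P$-algebra monad on $\mathcal C^2$ is built from colimits and tensor products, so it preserves epimorphisms. The bar resolution thus exhibits $\theta_V$ as a colimit of free maps on epimorphisms. Hence $\theta_V$ is an epimorphism of $P$-algebras.

Now consider
$$\mathrm{Map}(F_QV,Y)\to\mathrm{Map}(\phi^*F_QV,\phi^*Y)\xrightarrow{\theta_V^*}\mathrm{Map}(F_PV,\phi^*Y).$$
By adjunction, the composite is the identity of $\mathrm{Map}_{\mathrm{Fun}(\mathcal J,\mathcal C)}(V,Y)$. So the second map is an inclusion of components that is surjective on $\pi_0$. It is therefore an equivalence, and so is the first map. ∎

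**Lemma 6.** *If the constant diagram $cA$ is good, then the conclusion of Theorem C(i) holds for $A$ and all $B,\beta$.*

*Proof.* Put $Y=(A,B,\beta)$. Then
$$\mathrm{Map}(cA,Y)=\mathrm{Map}(A,A)\times_{\mathrm{Map}(S,\mathrm{Map}(A,B))}\mathrm{Map}(A,B).$$
Its fibre over $\mathrm{id}_A$ is the space of homotopies from $\beta$ to a constant map, that is, of extensions of $\beta$ over the cone. By Lemma 2(a), the fibre of $\mathrm{Map}(\phi^*cA,\phi^*Y)$ over $\mathrm{id}_A$ is the fibre of $\mathrm{Map}_A(A,B_\beta)\to\mathrm{Map}(\mathbf 1,B)$ over the unit. Goodness identifies these two fibres. ∎

**Proof of Theorem A, (a)⇒(b).** In $\mathrm{Seq}_k$ we have $u(cO)=F_Q(cI)$, and $I^{\otimes n}$ is initial for $n>k$. So $u(cO)$ is good, by Lemma 1 and Proposition 5.

By (F3), the map $\mathrm{Map}(cO,Y)\to\mathrm{Map}(\phi^*cO,\phi^*Y)$ is then an equivalence for every $Y$ in the image of $r$. Both sides preserve limits in $Y$, so (R) shows that $cO$ is good in $\mathrm{RMod}_k$.

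Apply Lemmas 6 and 3, with $\beta$ constant at $\eta$. Extensions of this map over the cone are based maps from $\Sigma S$, which gives (b). The truncation functors are symmetric monoidal and so commute with $\phi^*$. This gives compatibility with the tower. ∎

**Proof of Theorem C.** Good algebras are closed under geometric realizations, because $\phi^*$ preserves them. The functor $F_Q$ preserves local constancy. By Proposition 5 and the bar resolution, every locally constant $Q$-algebra is therefore good. This proves full faithfulness in (ii), and Lemma 6 gives (i).

Now suppose that all $\kappa_n$ are equivalences, as they are for $E_m$. The triples described in (ii) are the $P$-algebras $Z$ whose underlying $\mathcal J$-diagram is locally constant. Every object in the image has this property.

Conversely, Lemma 4 gives $F_PV\simeq\phi^*F_QV$ for locally constant $V$, and this algebra is again locally constant. So every term of the bar resolution of such a $Z$ lies in the image. By full faithfulness the whole simplicial object lifts, and $\phi^*$ carries the realization of the lift to $Z$. ∎

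## 4. Necessity

In this section we work with strict truncated left modules and infinitesimal left modules. We write $\mathrm{Map}_O$ for derived mapping spaces of the latter. Their homotopy pushouts are aritywise double mapping cylinders.

For an infinitesimal left module $N$, let $K_N$ be the double mapping cylinder of the diagram of free modules
$$U\otimes N(0)\longleftarrow U\otimes\big((S\times N(0))\times I\big)\longrightarrow U\otimes\big(N(1)\times I\big).$$
On generators, the left map uses $U(1)=S$, and the right map is the action $S\times N(0)\to N(1)$. In arity $n$ the diagram is
$$O(n+1)\times N(0)\longleftarrow\coprod_{i=1}^nO(n)\times S\times N(0)\longrightarrow\coprod_{i=1}^nO(n)\times N(1).$$

The action gives a map $K_N\to N$, which is an equivalence in arities $0$ and $1$. For $N=O$ it is $\kappa_n$ in arity $n$. By construction,

$$\mathrm{Map}_O(K_N,B)\simeq\mathrm{Map}(N(0),B(0))\times_{\mathrm{Map}(S\times N(0),B(1))}\mathrm{Map}(N(1),B(1)).\tag{5}$$

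**Lemma 7.** *Let $X$ be a left module under $O$ with $X(0)=*$, and let $\lambda\colon N\to X$ be a map of infinitesimal left modules. Let $G$ be the double mapping cylinder of $X\leftarrow K_N\to N$. Suppose that the inclusion $i\colon X\to G$ first fails to be an equivalence in arity $n\le k$, so that $n\ge2$.*

*Then there is a left module map $g\colon X\to B$, equal to the identity in arities below $n$, such that the fibre of*
$$\mathrm{Map}_O(N,B)\to\mathrm{Map}_O(K_N,B)$$
*over the restriction of $g\lambda$ is disconnected.*

*Proof.* Put $B(j)=X(j)$ for $j<n$, put $B(n)=G(n)$, and put $B(j)=*$ for $j>n$. Define $x(b_1,\dots,b_l)$ as follows.

- If the total arity exceeds $n$, it is the unique point.
- If one argument has arity $n$ and the others have arity zero, it is that argument.
- Otherwise it is computed in $X$, followed by $i$ if the total arity is $n$.

The second rule agrees with the action on $X$, because $X(0)=O(0)=O(1)=*$. Left actions never lower arity, and the only operations that keep a point of $B(n)$ in arity $n$ act as the identity. So $B$ is a left module, and the evident map $g\colon X\to B$ is a left module map.

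Let $\bar G$ be $G$ with all spaces above arity $n$ replaced by points. The inclusion $B\to\bar G$ is an equivalence of infinitesimal left modules under $X$. The fibre in question is therefore the space of maps $G\to\bar G$ under $X$.

Let $t\colon G\to\bar G$ be the projection, and let $\rho\colon G\to X$ be the retraction given by $\lambda$. Both $t$ and $ti\rho$ are maps under $X$. If they were homotopic, $i\rho$ would be homotopic to the identity of $G(n)$. Since $\rho i=\mathrm{id}$, the map $i$ would be an equivalence in arity $n$, a contradiction. ∎

**End of the proof of Theorem A.** Clearly (b) implies (c). Suppose (a) fails, and let $n\le k$ be the least integer for which $(H_n)$ fails. By Lemma 1 we may apply Lemma 7 with $X=N=O$ and $\lambda=\mathrm{id}$.

We obtain $B$ with $B(0)=B(1)=*$. By (5), $\mathrm{Map}_O(K_O,B)$ is contractible, so $\mathrm{Map}_O(O,B)$ is disconnected. Put $M=rB$. By (4), $\mathrm{Bimod}_k(O,M)$ is contractible and $\mathrm{Ibimod}_k(O,M)$ is disconnected.

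Each $O^{\otimes i}$ is $\Sigma$-cofibrant, so $M$ is modelled by the strict right adjoint
$$M(i)=\prod_{j\le n}\mathrm{Map}_{\Sigma_j}\big(O^{\otimes i}(j),B(j)\big).$$
This formula does not depend on $k$. It defines an untruncated bimodule with $M(0)=*$, and the adjoint of $g$ is a strict map $\eta\colon O\to M$. So (c) fails. ∎

## 5. A general source

Let $k\ge1$, and let $\mu\colon N\to O$ be a map of $k$-truncated infinitesimal bimodules. Take $N$ to be projectively cofibrant. Then $S\times N(0)\to N(1)$ is a cofibration, and we let $C$ be its pointed cofibre.

Put $X(n)=O(n)\times C^n$. This is a bimodule: the left action concatenates labels, and the right action copies the label of an input to all inputs substituted into it. The base point of $C$ gives a map $O\to X$.

Constant labellings give a map to $X$ from the tensor $C\otimes O$ in bimodules. It is an equivalence, since after applying $u$ both sides are free on $C\times I$. So bimodule maps $X\to M$ under $O$ are the same as based maps $C\to\mathrm{Bimod}_k(O,M)$.

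Define
$$\lambda\colon N\to X,\qquad \lambda(y)=(\mu(y);[y_1],\dots,[y_n]),$$
where $y_i\in N(1)$ is obtained by forgetting all inputs except $i$. It respects the right action. It also respects the infinitesimal left action, because inputs created by that action receive labels from $S\times N(0)$, which represent the base point. Precomposition with $\lambda$ gives
$$\xi\colon\mathrm{Map}_*\big(C,\mathrm{Bimod}_k(O,M)\big)\to\mathrm{Ibimod}_k(N,M).$$
This is the formula used in [DT, §6.2].

**Theorem D.** *The map $\xi$ is an equivalence for every $k$-truncated bimodule $M$ under $O$ with $M(0)\simeq*$ if and only if the map to the homotopy pushout*
$$X(n)\to X(n)\sqcup_{K_N(n)}N(n)$$
*is an equivalence for all $n\le k$.*

*Proof.* Both sides of $\xi$ preserve limits in $M$, and $(rB)(0)=B(0)$. By (R), it suffices to consider $M=rB$, where $B$ is a left module under $O$ with $B(0)\simeq*$. By adjunction and (4), $\xi$ is then the first map in
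$$\mathrm{Map}_*(C,B(1))\to\mathrm{Map}_O(uN,B)\to\mathrm{Map}_O(K_N,B).$$

By (5), the last space is the fibre of $\mathrm{Map}(N(1),B(1))\to\mathrm{Map}(S\times N(0),B(1))$ over the constant map, and the composite is an equivalence. So $\xi$ is an equivalence exactly when the second map is.

Up to homotopy, every point of the last space is the restriction of $g\lambda$ for a left module map $g\colon X\to B$ under $O$. The fibre over it is the space of infinitesimal left module maps $X\sqcup_{K_N}N\to B$ under $X$. If the condition holds, these fibres are all contractible. If it fails, Lemma 7 provides a disconnected one. ∎

## 6. Proof of Theorem B(i) and (ii)

If $S$ is empty then $O=E_0$ and there is nothing to prove. Assume that $S$ is nonempty, and take coefficients in a field $\mathbb F$.

**Step 1: the homology of $K(n)$.** The Mayer–Vietoris map
$$\alpha\colon\bigoplus_{i=1}^nH_*(O(n))\otimes H_*(S)\to H_*(O(n+1))\oplus\bigoplus_{i=1}^nH_*(O(n))$$
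is injective for every $O$. Indeed, the kernel of its second component is $\bigoplus_iH_*(O(n))\otimes\widetilde H_*(S)$. Define $q_j\colon O(n+1)\to O(n)\times S$ by $q_j(z)=(dz,z_{j,n+1})$. By (2), $q_j\iota_j$ is the identity, while $q_j\iota_i$ factors through the projection to $O(n)$ for $i\ne j$. So $q_j$ detects the $j$-th summand of that kernel.

Consequently $H_*(K(n))=\operatorname{coker}\alpha$.

**Step 2: proof of (ii).** By Step 1, the map $H_*(\kappa_n)$ is determined by the operad $H_*(O)$ together with the class of the nullary operation. Any isomorphism $H_*(O)\cong H_*(E_m)$ can be made to preserve this class, by rescaling arity $n$ by $t^{n-1}$ for a suitable $t\in\mathbb F^\times$.

Lemma 1 now shows that $\kappa_n$ is a homology isomorphism over every prime field, and hence over $\mathbb Z$. Every local system on a component of $O(n)$ is constant. A map that is an isomorphism on homology with all local coefficients has acyclic homotopy fibres [Ra]. So $(H_n)$ holds.

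For the remaining steps, assume $(H)$.

**Step 3: a quadratic relation.** The maps $\iota_1,\iota_2\colon S\times S\to O(3)$ are jointly surjective in homology. To see this, choose $s\in S$. For $z\in H_*(O(3))$, the class $z'=z-\iota_{1*}(d_*z\otimes[s])$ satisfies $d_*z'=0$. Since $H_*(\kappa_2)$ is injective, $(z',0)$ lies in the image of $\alpha$, as required.

Dually, $\iota_1,\iota_2$ are jointly injective in cohomology. For $a\in H^*(S)$, let $a_{ij}$ be its pullback along $x\mapsto x_{ij}$. On the image of $\iota_2$ we have $x_{13}=x_{12}$, and on the image of $\iota_1$ we have $x_{23}=x_{21}$. Therefore

$$(a_{13}-a_{12})(b_{23}-b_{21})=0\qquad\text{for all }a,b\in H^*(S).\tag{6}$$

**Step 4: $S$ is an $\mathbb F$-homology sphere or is $\mathbb F$-acyclic.** Let $\tau$ be the transposition acting on $S$. Pull (6) back along $(s,t)\mapsto t\circ_1s$, where $s$ has inputs $1,2$. Here $x_{12}=s$ and $x_{13}=x_{23}=t$, so
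$$(1\otimes a-a\otimes1)(1\otimes b-\tau^*b\otimes1)=0$$
in $H^*(S)\otimes H^*(S)\subset H^*(S\times S)$. Project both factors to $\widetilde H^*(S)=H^*(S)/\mathbb F\cdot1$. For homogeneous $a,b$ this gives

$$a\otimes b=-(-1)^{|a||b|}\,\tau^*b\otimes a.\tag{7}$$

If $a$ and $b$ are nonzero in $\widetilde H^*(S)$, then (7) forces $b$ to be a multiple of $a$. Hence $\dim\widetilde H^*(S)\le1$.

**Step 5: the homology operad.** If $\widetilde H^*(S)=0$, then all $D_x$, and hence all $O(n)$, are $\mathbb F$-acyclic. This is the case $m=\infty$.

Otherwise let $\omega$, of degree $m-1$, span $\widetilde H^*(S)$. By $(H_n)$ and (2), the classes $1,\omega_{1,n+1},\dots,\omega_{n,n+1}$ restrict to a basis of $H^*(D_x)$ for every $x$. By Leray–Hirsch and induction, $H^*(O(n))$ has dimension $n!$ and is generated as an algebra by the $\omega_{ij}$.

Suppose $m\ge2$. Then $\omega^2=0$ for degree reasons, and (7) gives $\omega_{ji}=(-1)^m\omega_{ij}$. Relation (6) becomes
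$$\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0.$$
These are the defining relations of the graded commutative algebra $H^*(E_m(n))$, which also has dimension $n!$ [Co]. We obtain isomorphisms $H^*(E_m(n))\cong H^*(O(n))$. They respect the symmetric group actions and the cocompositions, because these are ring maps given on generators by relabelling and by (2). Dualizing gives the isomorphism of operads.

Suppose $m=1$. Then $S$ has two components, and we take $\omega$ to be the indicator function of one of them. Each $O(n)$ has $n!$ components, all $\mathbb F$-acyclic, and the functions $\omega_{ij}$ separate them.

If $\tau^*\omega=\omega$, Step 4 would give $(1\otimes\omega-\omega\otimes1)^2=0$, which is false. Hence $\omega_{ji}=1-\omega_{ij}$. On a component of $O(n)$, declare $i<j$ when $\omega_{ij}=1$. Relation (6) excludes cycles of length three, so this is a linear order. Thus $\pi_0O(n)$ is the set of linear orders, and (2) identifies $\pi_0O$ with the associative operad.

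**Step 6: finite type.** Suppose each $H_j(S;\mathbb Z)$ is finitely generated. A summand $\mathbb Z/p^l$ would give $\dim\widetilde H^*(S;\mathbb F_p)\ge2$. So $\widetilde H_*(S;\mathbb Z)$ is zero or a single copy of $\mathbb Z$, and $m$ is independent of $\mathbb F$.

If $S$ is connected, then $\Sigma S$ is simply connected, so it is a homotopy sphere or is contractible. Otherwise $S$ has two acyclic components and $\Sigma S$ is a homotopy circle. ∎

## 7. Examples

**Proof of Theorem B(iii).** Fresse and Willwacher [FW, Theorem B] identify the rationalization $L_m$ of $E_m$, as an operad with a single nullary operation, with the Maurer–Cartan operad of the Drinfeld–Kohno Lie algebras. The zero Maurer–Cartan elements give a map $*\to L_m$ from the terminal operad.

Let $4\le m<\infty$, and let $\Pi$ be a set of primes. Localization of simply connected spaces at $\Pi$ preserves finite products, so it applies to $E_m$. Define
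$$T_{m,\Pi}=\operatorname{hofib}\big((E_m)_{(\Pi)}\to L_m\big).$$
Its spaces are $(m-3)$-connected and have $\Pi$-torsion homotopy groups. They are therefore acyclic over $\mathbb Q$, and over $\mathbb F_p$ for $p\notin\Pi$.

For $p\in\Pi$, both maps $T_{m,\Pi}\to(E_m)_{(\Pi)}\leftarrow E_m$ are $\mathbb F_p$-homology equivalences. For the first map, this holds because its fibres $\Omega L_m(n)$ are simply connected rational spaces.

Given the function $m$, put $\Pi_j=\{p:m(\mathbb F_p)=j\}$ and $L_\infty=*$. Let $O$ be a model, as in §1, of
$$L_{m(\mathbb Q)}\times\prod_{4\le j<\infty}T_{j,\Pi_j}.$$
The connectivity of the factors tends to infinity, so only finitely many contribute in each degree. Thus $O$ is simply connected. For each prime field $\mathbb F$, it is linked to $E_{m(\mathbb F)}$ by a zigzag of $\mathbb F$-homology equivalences of operads.

Strong coherence [DT, §4.1] requires that the maps
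$$\operatorname*{hocolim}_{\partial\Psi_n^U}\rho_n^O\to O(n),\qquad n\ge2,$$
be equivalences. Here $\rho_n^O$ is a diagram of finite products of spaces of $O$, natural in $O$. The posets $\partial\Psi_n^U$ are contractible, and all little discs operads are strongly coherent [DT, §4.1 and Theorem 5.1].

For our $O$, these maps therefore have simply connected source and target. By the zigzags, they are homology isomorphisms over every prime field. Hence they are equivalences. Different functions $m$ give inequivalent operads, since the homology of $O(2)$ determines $m$. ∎

**Proof of Theorem B(iv).** Let $\Gamma$ be a pointed finite acyclic complex with nontrivial fundamental group, such as the Poincaré homology sphere minus an open ball. Let $Z(n)$ be the product of copies of $\Gamma$ indexed by the three-element subsets $T\subset\{1,\dots,n\}$.

For a tree with vertices labelled by elements of $Z$, define the $T$-coordinate of the composite as follows. If the paths from the three leaves in $T$ to the root enter some vertex through three different inputs, take the corresponding coordinate of that vertex's label. Otherwise take the base point. The result is unchanged when an edge is contracted by the same rule, so $Z$ is an operad. It has $Z(0)=Z(1)=Z(2)=*$.

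Put $O=\mathcal F_m\times Z$, so that $O(2)$ is an $(m-1)$-sphere. The fibre $D_x$ is the corresponding fibre for $\mathcal F_m$ times the acyclic space $\Gamma^{\binom n2}$. Projection to the first factor is a homology isomorphism compatible with the $\iota_i$. So $O$ satisfies $(H)$.

By [DT, §4.1, Proposition 4.10], $2$-coherence requires an equivalence between two spaces:

- the space obtained from $O(3)$ by attaching three double mapping cylinders of the form $O(3)\leftarrow S\times S\to S$;
- a homotopy pushout $S\leftarrow S\times S\to S$.

For $m\ge3$ the space $S$ is simply connected. By van Kampen's theorem, the first space has fundamental group $\pi_1O(3)=\pi_1\Gamma\ne1$, while the second is simply connected. So $O$ is not $2$-coherent. ∎
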